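\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\del{\partial}
\def\supp{\operatorname{Supp}}
\def\var{\operatorname{Var}}
\def\Hom{\operatorname{Hom}}
\def\jac{\operatorname{Jac}}
\numberwithin{equation}{section}

\begin{document}

\title[Weights and roots of $b$-functions]
{Generation of the Weight Filtration on a Localization and
Multiplicities of Roots of $b$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a regular function on a smooth complex variety $X$ of dimension
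$n$. L\H{o}rincz and Yang asked whether the $\ell$-th step of the weight
filtration on $\O_X[1/f]f^{-\alpha}$ is generated, over the differential
operators, by the sections whose power $b$-functions vanish at $-\alpha$ to
order at most $\ell$. We show that this is true for all $f$ and $\alpha$
precisely if $\ell=0$ or $\ell\geq n-1$. It is true for all isolated
singularities, and it is false already for $\alpha=0$ and a product of three
quadrics in $\C^4$.

The positive results come from a surjectivity theorem for quotients of the
module of nearby cycles. The counterexamples are detected by iterated
residues.

We also give a negative answer to a question of Walther on the functional
equation of $f^s$ and the Jacobian ideal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Bern} J.~Bernstein proved that every polynomial $f$ satisfies a
functional equation $P(s)f^{s+1}=b(s)f^s$ with $b\ne0$, and that the
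localization $\O_X[1/f]$ has finite length over the ring $D$ of differential
operators. By work of M.~Saito \cite{Sa}, this module carries a weight
filtration with semisimple quotients. T.~Mochizuki \cite{Mo} extended the
theory of weights so that it covers $M=S[1/f]f^{-\alpha}$ for any simple
holonomic module $S$ and any $\alpha\in\C$. We write $W_\bullet$ for the
weight filtration on $M$, indexed so that its first nonzero step is $W_0$.

In \cite{LY}, A.~L\H{o}rincz and R.~Yang relate weights to functional
equations. For $m\in S[1/f]$ they consider the monic polynomial
$b^{(k)}_m(s)$ of least degree for which there is an equation
\[
P(s)\cdot mf^{s+k}=b_m^{(k)}(s)\cdot mf^s .
\]
The multiplicity of $-\alpha$ as a root of $b^{(k)}_m$ is independent of $k$
for large $k$. Let $K_\ell\subseteq M$ be the set of all $mf^{-\alpha}$ for
which this multiplicity is at most $\ell$. They prove that $K_\ell$ is an
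$\O_X$-submodule of $W_\ell$, and that it need not be a $D$-submodule. They
then ask (\cite{LY}, Question 1.4) whether one always has
\begin{equation}\label{question}
W_\ell=D\cdot K_\ell .
\end{equation}
A positive answer would describe the weight filtration by ordinary
Bernstein--Sato equations. In \cite{LY} the equality is established for
certain values of $\ell$, for quasi-homogeneous isolated singularities, for
hyperplane arrangements, and for semi-invariants on spherical varieties.
Algorithms for both invariants have been implemented by L\H{o}rincz and
M.~Perlman \cite{LP}.

The purpose of this note is to prove

\begin{intromain}
Fix $n\geq1$ and $\ell\geq0$, and consider $S=\O_X$ with $\dim X=n$.
\begin{enumerate}
\item Equality \eqref{question} holds for all $X$, $f$ and $\alpha$ if and
only if $\ell=0$ or $\ell\geq n-1$.
\item For $\alpha=0$ it holds for all $X$ and $f$ if and only if $\ell\le1$
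or $\ell\geq n-1$. In all other cases it fails for a reduced homogeneous
polynomial on $\C^n$.
\end{enumerate}
\end{intromain}

The basic counterexample with $\alpha=0$ is
\[
f=(x_1^2+x_2^2+x_3^2+x_4^2)(x_1^2+x_2^2-x_3^2-x_4^2)(x_1^2-x_2^2+x_3^2-x_4^2),
\qquad \ell=2 .
\]
On the positive side we prove more than is stated above. For every simple
holonomic $S$, the locus where \eqref{question} fails is nowhere dense in the
support of $M/W_\ell$ (Theorem \ref{thm-generic}). In particular, for
$S=\O_X$ the answer is yes for all isolated singularities, quasi-homogeneous
or not.

The paper is arranged as follows. In section \ref{sec-weights} we express
$W_\ell$ and $K_\ell$ in terms of one family of modules $Z_\ell$ in
$M\otimes\C[s]_{(s+\alpha)}f^{s+\alpha}$. An element of $M$ lies in $W_\ell$
if it has some lift to $Z_\ell$. It lies in $K_\ell$ if its constant lift
belongs to $Z_\ell$.

In section \ref{sec-constant} we show that, at a generic point of its
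support, every quotient of the module of nearby cycles is covered by constant
lifts. The reason is that $df/f$ has no meromorphic primitive. This gives all
our positive results.

Section \ref{sec-map} constructs an obstruction. Under suitable conditions, a
residue of the first order term of a lift defines a $D$-linear map on
$W_\ell$. This map necessarily kills $D\cdot K_\ell$. In section
\ref{sec-examples} we compute it in two examples and deduce the theorem.

Finally, section \ref{sec-jacobian} treats a second question about constant
sections, posed by U.~Walther in \cite{Wa} and taken up again in \cite{LY}.
It asks whether $(s+1)gf^s\in D[s]f^{s+1}$ forces $g$ to lie in the ideal of
$f$ and its partial derivatives. We show that this is false for a plane
curve.

\section{Weights and $b$-functions}\label{sec-weights}

\subsection{Notation}
The question is local, so we take $X$ to be a smooth connected affine complex
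variety of dimension $n$. Its coordinate ring is $\O$ and its ring of
differential operators is $D$. We fix a nonzero non-unit $f\in\O$, a number
$\alpha\in\C$, and a simple holonomic $D$-module $S$ with $S[1/f]\ne0$. Put
\[
M=S[1/f]f^{-\alpha},\qquad u=s+\alpha,\qquad R=\C[u]_{(u)},\qquad
D_R=D\otimes_\C R .
\]
Let $L=(M\otimes_\C R)f^u$. This is a $D_R$-module, on which a vector field
$\xi$ acts by
\begin{equation}\label{action}
\xi(mf^u)=\Big(\xi m+u\,\frac{\xi f}{f}\,m\Big)f^u .
\end{equation}
Each $\zeta\in L$ has a Taylor expansion $(\zeta_0+u\zeta_1+\cdots)f^u$ with
$\zeta_j\in M$. The map $\zeta\mapsto\zeta_0$ identifies $L/uL$ with $M$. The
elements $mf^u$ with $m\in M$ will be called \emph{constant}. They form an
$\O$-submodule of $L$, but not a $D$-submodule.

\subsection{Definition of the two filtrations}
We recall some standard consequences of the existence of $b$-functions
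(\cite{Be}, \cite{Gi}, \cite{BB}). For $0\ne m\in M$ and $k\gg0$, the module
\[
L_!=D_R\cdot mf^{u+k}
\]
depends neither on $k$ nor on $m$. The quotient $\Psi=L/L_!$ is killed by a
power of $u$. It is a holonomic $D$-module supported on $\var(f)$, namely the
unipotent nearby cycle module of $M$. Its formation, with the action of $u$,
commutes with proper direct images (see also \cite{MS}).

\begin{df}
For $\ell\geq0$ set $Z_\ell=\{\zeta\in L: u^\ell\zeta\in L_!\}$. This is a
$D_R$-submodule of $L$.
\end{df}

Localizing the equation that defines $b^{(k)}_m$ at $u=0$, we find
\begin{equation}\label{def-K}
K_\ell=\{m\in M: mf^u\in Z_\ell\}.
\end{equation}
By \cite{LY}, Corollary 1.7, a nonzero $m\in M$ lies in $W_\ell$ exactly when
for every $k\geq1$ there is $P\in D[u]$ with
$P\cdot mf^{u+k}\equiv u^\ell mf^u$ modulo $u^{\ell+1}M[u]f^u$. In our
notation this says
\begin{equation}\label{def-W}
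W_\ell=\{\zeta_0:\zeta\in Z_\ell\}.
\end{equation}
So $W_\bullet$ is the Jantzen filtration of A.~Beilinson and J.~Bernstein
\cite{BB}. We shall also use that $W_{-1}=0$, that $W_0$ is simple, and that
every $W_\ell/W_{\ell-1}$ is a semisimple $D$-module (\cite{Sa}, \cite{Mo};
see \cite{LY}, section 1.1).

All these objects commute with restriction to open subsets of $X$. Note that
$mf^k\in K_0$ for $k\gg0$. Hence $D\cdot K_0$ is a nonzero submodule of
$W_0$, and \eqref{question} always holds for $\ell=0$.

\subsection{Two tests for membership in $K_\ell$}
The first test is the familiar computation for normal crossings.

\begin{lem}\label{lem-nc}
Let $S=\O$, and suppose that $f=v\,y_1^{a_1}\cdots y_n^{a_n}$ for a unit $v$
and \'etale coordinates $y_1,\ldots,y_n$. Let $\gamma\in\Z^n$, with
$\gamma_i\geq0$ whenever $a_i=0$. Then $y^\gamma f^{-\alpha}\in K_r$, where
$r$ is the number of $i$ for which $\gamma_i-\alpha a_i$ is a negative
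integer.
\end{lem}

\begin{proof}
The operator $\del_i-s\,\del_i(v)/v$ sends $y^\beta f^s$ to
$(\beta_i-\alpha a_i+a_iu)\,y_i^{-1}y^\beta f^s$. Start from
$\beta=\gamma+ka$ with $k\gg0$, so that $y^\beta f^s\in L_!$, and lower the
exponents one step at a time until $\gamma$ is reached. The factors that
appear are units of $R$, except when $\beta_i=\alpha a_i$. This exception
occurs exactly $r$ times, and each time contributes one factor $u$.
\end{proof}

The second test is an indicial argument with an Euler operator. It allows us
to cross quasi-homogeneous strata.

\begin{lem}\label{lem-euler}
Let $y_1,\ldots,y_n$ be \'etale coordinates, let $I=(y_1,\ldots,y_c)$, and
let $\xi=\sum_{i\le c}w_iy_i\del_i$ with all $w_i>0$. Suppose that
$\xi f\in(d+I)f$ for some $d\in\C$. Let $m\in M$ satisfy $\xi m=-\rho m$,
where $\rho<\sum w_i$. If $m$ lies in $K_\ell$ outside $\var(I)$, then
$m\in K_\ell$.
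\end{lem}

\begin{proof}
The class $v$ of $mf^u$ in $L/Z_\ell$ is killed by a power of $I$. If
$v\ne0$, there is a monomial $y^\beta$ in $y_1,\ldots,y_c$ such that
$v'=y^\beta v$ is nonzero and $Iv'=0$. Since $y_i\del_i=\del_iy_i-1$, we have
$\xi v'=-(\sum w_i)v'$. On the other hand, \eqref{action} gives
$\xi v'=(\sum w_i\beta_i-\rho+du)v'$. So $v'$ is killed by
$\sum w_i(\beta_i+1)-\rho+du$. This is a unit of $R$, a contradiction.
\end{proof}

\section{Representing nearby cycles by constant sections}\label{sec-constant}

In this section $S$ is arbitrary until Corollary \ref{cor-positive}. We begin
with a variant of the usual proof, in differential algebra, that a logarithm
is transcendental.

\begin{lem}\label{lem-log}
Let $k$ be a field of characteristic zero, $A=k[[x_1,\ldots,x_c]]$, and $F$
the field of fractions of $A$. Let $f\in A$ be a nonzero non-unit, and let
$N$ be a nilpotent endomorphism of a finite dimensional $k$-space $G$.
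Suppose that $T\subseteq F\otimes_kG$ is an $F$-subspace stable under the
operators
\[
\nabla_i=\del_i+\frac{\del_if}{f}N,\qquad 1\le i\le c .
\]
If $T\cap\ker N=0$, then $T=0$.
\end{lem}

\begin{proof}
Assume $T\ne0$, and let $j\geq1$ be minimal such that
$V=T\cap\ker N^{j+1}\ne0$. The space $V$ is stable under the $\nabla_i$, and
$N^j\nabla_i\rho=\del_iN^j\rho$ for $\rho\in V$. Hence $N^jV$ is a nonzero
subspace stable under the $\del_i$.

Fix a basis of $G$, and let $v$ be a vector of the reduced echelon basis of
$N^jV$. One coordinate of $v$ equals $1$. The vector $\del_iv$ lies in $N^jV$
and vanishes in all pivot positions, so $\del_iv=0$.

Choose $\rho\in V$ with $N^j\rho=v$. Then $\nabla_i\rho$ lies in
$T\cap\ker N^j$, which is zero by the choice of $j$. Applying $N^{j-1}$ we
obtain
\[
\del_i(N^{j-1}\rho)=-\frac{\del_if}{f}\,v .
\]
Therefore there is $a\in F$ with $\del_ia=\del_if/f$ for all $i$.

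Let $g$ be a prime factor of $f$ in the factorial ring $A$. Some $\del_ig$
has smaller order than $g$, and so is not divisible by $g$. For this $i$ the
$g$-adic valuation of $\del_if/f$ is exactly $-1$. But the valuation of
$\del_ia$ is nonnegative if $a$ has no pole along $g$, and is at most $-2$ if
it has one. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-onto}
Let $Q$ be a quotient of the $D_R$-module $\Psi$, and let $\p$ be the generic
point of an irreducible component of $\supp Q$. Then the $\O_\p$-linear map
\[
\phi:M_\p\to Q_\p,\qquad m\mapsto[mf^u],
\]
is surjective.
\end{prop}

\begin{proof}
Choose \'etale coordinates near $\p$ such that $x_1,\ldots,x_c$ generate the
maximal ideal of $\O_\p$. The completion of $\O_\p$ is
$A=k[[x_1,\ldots,x_c]]$, where $k$ is the coefficient field killed by
$\del_1,\ldots,\del_c$. Since $\supp Q\subseteq\var(f)$, the function $f$ is
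a non-unit of $A$.

Every element of $Q_\p$ is killed by a power of $\p$, so $Q_\p$ is an
$A$-module. By Kashiwara's lemma (\cite{HTT}, section 1.6) we have
$Q_\p=H\otimes_kE$. Here $H$ is the socle of $Q_\p$, and
$E=k[\del_1,\ldots,\del_c]$ is the injective hull of $k$. As $Q$ is
holonomic, $\dim_kH$ is finite. Matlis duality now gives
\[
\Hom_{\O_\p}(Q_\p,E)=A\otimes_kH^* .
\]
The operator $\rho\mapsto\del_i\circ\rho-\rho\circ\del_i$ on the left is the
derivative $\del_i\rho$ of the coefficients on the right. The operator
$N\rho=\rho\circ u$ comes from a nilpotent endomorphism of $H^*$.

Let $T_0$ be the $A$-submodule of all $\rho$ with $\rho\circ\phi=0$. Since $E$
is an injective cogenerator, it suffices to show that $T_0=0$. From
$Q_\p=\phi(M_\p)+uQ_\p$ we get $T_0\cap\ker N=0$. By \eqref{action},
\[
\del_i\phi(fm)=\phi(\del_i(fm))+u\,\phi((\del_if)m).
\]
So for $\rho\in T_0$ and $m\in M_\p$,
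\[
(f\del_i\rho)(\phi(m))=(\del_i\rho)(\phi(fm))=-\rho(\del_i\phi(fm))
=-((\del_if)N\rho)(\phi(m)).
\]
Thus $T_0$ is stable under $f\del_i+(\del_if)N$. Lemma \ref{lem-log}, applied
to the span of $T_0$ over the fraction field of $A$, shows that $T_0=0$.
\end{proof}

\begin{thm}\label{thm-generic}
For all $S$, $f$, $\alpha$ and $\ell\geq0$, the support of
$W_\ell/D\cdot K_\ell$ is a closed nowhere dense subset of the support of
$M/W_\ell$.
\end{thm}

\begin{proof}
Let $Z'=D_R\cdot K_\ell f^u$. Then $L_!\subseteq Z'\subseteq Z_\ell$, and the
image of $Z'$ in $M=L/uL$ is $D\cdot K_\ell$. Put $Q=L/Z'$. As $u$ is
nilpotent on $Q$, the modules $Q$ and $Q/uQ=M/D\cdot K_\ell$ have the same
support. Let $\p$ be a generic point of this support.

Take $\zeta\in(Z_\ell)_\p$. By Proposition \ref{prop-onto} we may write
$\zeta=mf^u+\zeta'$ with $m\in M_\p$ and $\zeta'\in Z'_\p$. Then
$mf^u\in(Z_\ell)_\p$, so $m\in(K_\ell)_\p$ by \eqref{def-K}. It follows that
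$\zeta\in Z'_\p$. By \eqref{def-W} we conclude that
$(W_\ell)_\p=(D\cdot K_\ell)_\p$.

The support of $M/D\cdot K_\ell$ is the union of the closed sets
$\supp(M/W_\ell)$ and $\supp(W_\ell/D\cdot K_\ell)$. We have shown that the
second set contains no generic point of the union. The theorem follows.
\end{proof}

\begin{cor}\label{cor-positive}
Let $S=\O$. Then every component of the support of $W_\ell/D\cdot K_\ell$ has
codimension at least $\ell+2$. Moreover, $W_\ell=D\cdot K_\ell$ in each of
the following cases:
\begin{enumerate}
\item $\ell\geq n-1$;
\item the reduced hypersurface $\var(f)$ has only isolated singularities;
\item $\alpha=0$ and $\ell=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of $f$ that is an isomorphism outside
$\var(f)$. Let $B\subseteq Y$ be the set of points that lie on more than
$\ell$ components of the total transform. By Lemma \ref{lem-nc}, $u^\ell$
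kills the nearby cycle module of $f\circ\pi$ outside $B$. Hence $u^\ell$
kills its direct image $\Psi$ outside $\pi(B)$, and there $W_\ell=M$. Since
$\dim\pi(B)\le n-\ell-1$, Theorem \ref{thm-generic} gives the bound on the
codimension. This implies (1).

In case (2) we may assume $\ell\geq1$. Lemma \ref{lem-nc} shows that $K_1=M$
outside the singular locus of the reduced hypersurface. So $M/W_\ell$ has
finite support, and a finite set has no nonempty nowhere dense subset.

In case (3), $W_1/W_0$ is the direct sum of the intersection homology modules
of the components of $\var(f)$ (\cite{Sa}, (4.5.9)). These are simple and
have support of codimension one. The module $W_1/D\cdot K_1$ is a quotient of
their sum and has support of codimension at least three. So it is zero.
\end{proof}

\section{Constructing a certain $D$-linear map}\label{sec-map}

We now prepare the counterexamples. From here on $X=\C^n$ and $S=\O$. We first
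need a way to recognize maps that kill a given step of the weight filtration.

\begin{lem}\label{lem-step}
Let $M\xrightarrow{\theta}E\xrightarrow{\theta'}E'$ be $D$-linear maps.
Suppose that some $g\in\O$ acts injectively on $E$ and locally nilpotently on
$E'$. If $\theta(W_{j-1})=0$, then $\theta'\theta(W_j)=0$.
\end{lem}

\begin{proof}
The module $\theta(W_j)$ is a quotient of $W_j/W_{j-1}$, hence a sum of
simple submodules of $E$. On each of them $g$ is injective, so none of them
embeds in $E'$.
\end{proof}

\begin{cor}\label{cor-chain}
Let $M=E_0\to E_1\to\cdots\to E_j$ be $D$-linear maps. Suppose that for each
$i\geq1$ some function acts injectively on $E_{i-1}$ and locally nilpotently
on $E_i$. Then the composite kills $W_{j-1}$. It kills $W_{j-1}[1/g]$ for
every factor $g$ of $f$ that acts injectively on $E_j$.
\end{cor}

\begin{proof}
The first claim follows by induction from Lemma \ref{lem-step}, starting with
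the identity of $M$ and $W_{-1}=0$. The second holds because the composite is
$\O$-linear.
\end{proof}

The obstruction is the following.

\begin{prop}\label{prop-obstruction}
Let $g_1,\ldots,g_r$ be the irreducible factors of $f$, and suppose that
$g_1(0)=0$. Let $e:M\to E$ be a $D$-linear map to a module supported at the
origin, such that
\begin{equation}\label{avoid}
e(W_\ell[1/g_i])=0\qquad\text{for } i=1,\ldots,r .
\end{equation}
Then there is a $D$-linear map $\kappa:W_\ell\to E$ with
$\kappa(\zeta_0)=e(\zeta_1)$ for all $\zeta\in Z_\ell$, and
$\kappa(D\cdot K_\ell)=0$. In particular, if $\zeta\in Z_\ell$ and
$e(\zeta_1)\ne0$, then $\zeta_0\in W_\ell\setminus D\cdot K_\ell$.
\end{prop}

\begin{proof}
The map $e$ factors through $M/W_\ell[1/g_1]$, on which $g_1$ is injective.
So $e(W_{\ell+1})=0$ by Lemma \ref{lem-step}.

If $\zeta\in Z_\ell$ and $\zeta_0=0$, then $\zeta/u\in Z_{\ell+1}$. Hence
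$\zeta_1\in W_{\ell+1}$ and $e(\zeta_1)=0$. In view of \eqref{def-W}, the map
$\kappa$ is well defined. It is clearly $\O$-linear.

For a vector field $\xi$, formula \eqref{action} gives
$(\xi\zeta)_0=\xi\zeta_0$ and
\[
(\xi\zeta)_1=\xi\zeta_1+\frac{\xi f}{f}\,\zeta_0 .
\]
The last term lies in $\sum_iW_\ell[1/g_i]$, which is killed by $e$. Hence
$\kappa(\xi\zeta_0)=\xi\kappa(\zeta_0)$, and $\kappa$ is $D$-linear. Finally,
an element of $K_\ell$ has a lift in $Z_\ell$ with $\zeta_1=0$. So $\kappa$
kills $K_\ell$, and therefore $D\cdot K_\ell$.
\end{proof}

\begin{rem}
In both of our examples $e$ is an iterated residue that can be computed in
several ways. For each factor $g_i$, one of these ways reaches the origin
along curves not contained in $\var(g_i)$. Condition \eqref{avoid} then
follows from Corollary \ref{cor-chain}.
\end{rem}

\section{Computing the counterexamples}\label{sec-examples}

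\subsection{A cone and two tangent planes}
In this subsection
\[
X=\C^3,\qquad q=y^2-xz,\qquad f=x^2z^2q,\qquad \alpha=1/2 .
\]
Thus $M=\O[1/f]\,q^{-1/2}$, where $q^{-1/2}=xzf^{-1/2}$.

\begin{prop}\label{prop-ex3}
The element $q^{-3/2}$ lies in $W_1$ but not in $D\cdot K_1$.
\end{prop}

\begin{proof}
We first construct $e$. For a set $A$ of variables, let $E_A$ be the quotient
of $\C[x^{\pm1},y^{\pm1},z^{\pm1}]$ by the span of those monomials in which
some variable of $A$ has nonnegative exponent. This is a $D$-module. The
expansion $q^{1/2}=y(1-xz/y^2)^{1/2}$ writes each element of $M$ as a finite
sum of Laurent monomials multiplied by power series in $xz/y^2$. If $A$
contains $x$ or $z$, only finitely many terms survive in $E_A$. We thus
obtain $D$-linear maps $M\to E_A$. Let $e$ be the map $M\to E_{xyz}$.

The map $e$ factors through each of the chains
\[
M\to E_x\to E_{xz},\qquad M\to E_x\to E_{xy},\qquad M\to E_z\to E_{yz} .
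\]
All three satisfy the hypothesis of Corollary \ref{cor-chain}. The functions
$q$, $z$ and $x$ act bijectively on $E_{xz}$, $E_{xy}$ and $E_{yz}$
respectively. So \eqref{avoid} holds with $\ell=1$.

Next we show that $q^{-1/2}\in K_0$. The divisor of $f$ has normal crossings
outside the lines $\var(x,y)$ and $\var(y,z)$, and there the claim follows
from Lemma \ref{lem-nc}. Where $z\ne0$, apply Lemma \ref{lem-euler} with
$\xi=2x\del_x+y\del_y$, for which $\rho=1<3$. The case $x\ne0$ is symmetric.
At the origin, apply the same lemma with $\xi=x\del_x+y\del_y+z\del_z$, for
which again $\rho=1<3$.

Now let $\Delta=\del_y^2-4\del_x\del_z$. For $F=x^az^bq^c$, direct
differentiation gives
\[
\Delta F=\Big(\frac{2c\,(2c+1+2a+2b)}{q}-\frac{4ab}{xz}\Big)F .
\]
With $a=b=2u$ and $c=u-1/2$ this reads $\Delta(q^{-1/2}f^u)=2u\zeta$, where
\[
\zeta=\Big(5(2u-1)\,q^{-3/2}-8u\,\frac{q^{-1/2}}{xz}\Big)f^u .
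\]
Since $q^{-1/2}f^u\in L_!$, we have $\zeta\in Z_1$. Here
$\zeta_0=-5q^{-3/2}$, and $e(\zeta_1)$ is the class of $-8/(xyz)$, which is
not zero. Proposition \ref{prop-obstruction} applies.
\end{proof}

\subsection{Three quadrics}
In this subsection $X=\C^4$, $\alpha=0$ and $f=q_0q_1q_2$, where
\begin{align*}
q_0&=x_1^2+x_2^2+x_3^2+x_4^2, & q_1&=x_1^2+x_2^2-x_3^2-x_4^2,\\
q_2&=x_1^2-x_2^2+x_3^2-x_4^2, & q_3&=x_1^2-x_2^2-x_3^2+x_4^2 .
\end{align*}
Thus $M=\O[1/f]$. Put $S_i=\var(q_i)$ for $i=0,1,2$. Each of the
intersections
\begin{align*}
S_0\cap S_1&=\var(x_1^2+x_2^2,\ x_3^2+x_4^2),\\
S_0\cap S_2&=\var(x_1^2+x_3^2,\ x_2^2+x_4^2),\\
S_1\cap S_2&=\var(x_1^2-x_4^2,\ x_2^2-x_3^2)
\end{align*}
is a union of four planes. The set $S_0\cap S_1\cap S_2$ consists of the eight
\emph{triple lines}
\[
\Lambda=\C\cdot(1,\ \sigma_2\sqrt{-1},\ \sigma_3\sqrt{-1},\ \sigma_4),
\qquad\sigma_2,\sigma_3,\sigma_4=\pm1 .
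\]
The Jacobian determinant of $q_0,\ldots,q_3$ is a nonzero multiple of
$x_1x_2x_3x_4$. So the $S_i$ meet transversally along $\Lambda\setminus0$,
and $\Lambda$ lies in exactly one plane $\Pi_{ij}(\Lambda)$ of $S_i\cap S_j$.
Set
\[
\epsilon(\Lambda)=\sigma_2\sigma_3\sigma_4 .
\]
The planes $\Pi_{01}(\Lambda)$, $\Pi_{02}(\Lambda)$ and $\Pi_{12}(\Lambda)$
determine the pairs $(\sigma_2,\sigma_3\sigma_4)$,
$(\sigma_3,\sigma_2\sigma_4)$ and $(\sigma_4,\sigma_2\sigma_3)$ respectively.
Therefore \emph{$\epsilon$ takes a single value $\epsilon(\Pi)$ on the triple
lines in any one of the twelve planes $\Pi$.} The example is built on this
property.

To handle residues we use the Cousin complex of $\O_X$ (\cite{Ha}, chapter
IV). For an irreducible subvariety $Y$ of codimension $j$, let $H_Y$ be the
$j$-th local cohomology module of the local ring of $X$ at the generic point
of $Y$. A function acts on $H_Y$ locally nilpotently if it vanishes on $Y$,
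and bijectively otherwise. The differential of the complex has $D$-linear
components $d_{Y,Y'}:H_Y\to H_{Y'}$, where $Y'\subset Y$ has codimension one.
On any given element only finitely many components are nonzero. For
$Y''\subset Y$ of codimension two we have the reciprocity law
\begin{equation}\label{reciprocity}
\sum_{Y''\subset Y'\subset Y}d_{Y',Y''}\circ d_{Y,Y'}=0 .
\end{equation}

Given a flag $X\supset Y_1\supset\cdots\supset Y_j$ in which $Y_i$ has
codimension $i$, we write
\[
[Y_1,\ldots,Y_j]:M\subseteq H_X\to H_{Y_1}\to\cdots\to H_{Y_j}
\]
for the composite map. It is zero unless $Y_1$ is one of the $S_i$. Corollary
\ref{cor-chain} applies to every such chain. Define
\[
e=\sum_\Lambda\epsilon(\Lambda)\,[S_0,\Pi_{01}(\Lambda),\Lambda,\{0\}]
\ :\ M\to H_{\{0\}},
\]
the sum being over the triple lines.

\begin{lem}\label{lem-avoid}
We have $e(W_2[1/q_k])=0$ for $k=0,1,2$.
\end{lem}

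\begin{proof}
For a triple line $\Lambda$ put $r_{ij}=[S_i,\Pi_{ij}(\Lambda),\Lambda]$, and
let $\{i,j,k\}=\{0,1,2\}$. Apply \eqref{reciprocity} to $X$ and a surface
$\Pi$. If $\Pi=\Pi_{ij}(\Lambda)$, we get $r_{ij}=-r_{ji}$. If $\Pi$ lies in
$S_i$ but not in $S_j$ or $S_k$, we get $[S_i,\Pi]=0$. Applying
\eqref{reciprocity} to $S_i$ and $\Lambda$ now gives $r_{ij}=-r_{ik}$. It
follows that $r_{01}=r_{12}=r_{20}$.

Let $(i,j,k)$ be a cyclic permutation of $(0,1,2)$. Group the triple lines
according to the planes $\Pi$ of $S_i\cap S_j$. The curves in $\Pi\cap S_k$
are exactly the triple lines in $\Pi$. So \eqref{reciprocity} for $\Pi$ and
the origin yields
\begin{align*}
e&=\sum_\Pi\epsilon(\Pi)\sum_{\Lambda\subseteq\Pi\cap S_k}
[S_i,\Pi,\Lambda,\{0\}]\\
&=-\sum_\Pi\epsilon(\Pi)\sum_{\Gamma\subseteq\Pi,\ \Gamma\not\subseteq S_k}
[S_i,\Pi,\Gamma,\{0\}],
\end{align*}
where $\Gamma$ runs through irreducible curves containing the origin. For
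each $\Gamma$ in the last sum, $q_k$ acts bijectively on $H_\Gamma$. By
Corollary \ref{cor-chain}, $[S_i,\Pi,\Gamma]$ kills $W_2[1/q_k]$.
\end{proof}

\begin{lem}\label{lem-nonzero}
We have $e(q_3/f)\ne0$.
\end{lem}

\begin{proof}
Fix a triple line $\Lambda$. Let $l_1,l_2,l_3$ be linear forms defining it,
and put $t=x_1$. Both $q_0,q_1,q_2$ and $l_1,l_2,l_3$ are regular systems of
parameters at the generic point of $\Lambda$. On $\Lambda$ we have
$q_3=4t^2$, and the Jacobian determinant of the $q_i$ with respect to the
$l_j$ is a nonzero multiple of $t^3$. By the transformation law for
generalized fractions,
\[
[S_0,\Pi_{01}(\Lambda),\Lambda](q_3/f)
=\pm\begin{bmatrix}q_3\\ q_0,q_1,q_2\end{bmatrix}
=c\begin{bmatrix}t^{-1}\\ l_1,l_2,l_3\end{bmatrix},\qquad c\in\C^* .
\]
Its image in $H_{\{0\}}$ is $\pm c$ times the class of $1/(l_1l_2l_3t)$. This
is a nonzero element of the one-dimensional socle of $H_{\{0\}}$.

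The sign changes of $x_2$, $x_3$ and $x_4$ fix every $q_i$, and they generate
a group that permutes the triple lines transitively. Each of the three acts
by $-1$ on the socle and reverses the sign of $\epsilon$. Since the Cousin
complex is natural under automorphisms, the eight terms of $e(q_3/f)$ are all
equal.
\end{proof}

\begin{lem}\label{lem-q0}
We have $1/q_0\in K_1$.
\end{lem}

\begin{proof}
The roots of the Bernstein--Sato polynomial of $f$ are negative \cite{Ka}, so
$f^u\in L_!$ and $\O\subseteq K_0$. This settles the claim outside $S_0$. At
normal crossing points it follows from Lemma \ref{lem-nc}.

The remaining points other than the origin lie on the singular lines of
$S_0\cap S_1$ and $S_0\cap S_2$. Permuting the variables, we may assume that
the point satisfies $x_1=x_2=x_3^2+x_4^2=0$. There $x_3$ and $q_2$ do not
vanish, and
\[
y_1=x_1,\qquad y_2=x_2,\qquad y_3=x_3^2+x_4^2,\qquad y_4=x_4
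\]
are \'etale coordinates. In these coordinates $q_0=y_1^2+y_2^2+y_3$ and
$q_1=y_1^2+y_2^2-y_3$. The field
$\xi=y_1\del_{y_1}+y_2\del_{y_2}+2y_3\del_{y_3}$ satisfies $\xi q_0=2q_0$,
$\xi q_1=2q_1$ and $\xi q_2\in(y_1,y_2,y_3)$. So Lemma \ref{lem-euler}
applies near the point, with $\rho=2<4$.

At the origin we apply the same lemma with $\xi=\sum x_i\del_i$, for which
again $\rho=2<4$.
\end{proof}

\begin{prop}\label{prop-ex4}
The element $w=5q_0^{-2}+q_1^{-2}+q_2^{-2}$ lies in $W_2$ but not in
$D\cdot K_2$.
\end{prop}

\begin{proof}
Let $\Delta=\del_1^2+\cdots+\del_4^2$. We have $\Delta q_0=8$ and
$\Delta q_1=\Delta q_2=0$. The gradients satisfy
\[
\nabla q_i\cdot\nabla q_i=4q_0,\qquad \nabla q_0\cdot\nabla q_i=4q_i,\qquad
\nabla q_1\cdot\nabla q_2=4q_3 .
\]
Hence for $F=q_0^aq_1^bq_2^c$,
\[
\frac{\Delta F}{4F}=\frac{a(a+1+2b+2c)}{q_0}+\frac{b(b-1)q_0}{q_1^2}
+\frac{c(c-1)q_0}{q_2^2}+\frac{2bc\,q_3}{q_1q_2} .
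\]
With $a=u-1$ and $b=c=u$ this reads $\Delta(q_0^{-1}f^u)=4u\zeta$, where
\[
\zeta=\Big((u-1)\,w+2u\,\frac{q_3}{f}\Big)f^u .
\]
By Lemma \ref{lem-q0} we have $u\zeta\in Z_1$, so $\zeta\in Z_2$. Therefore
$w=-\zeta_0\in W_2$, and $e(w)=0$ by Lemma \ref{lem-avoid}. Now Lemma
\ref{lem-nonzero} gives $e(\zeta_1)=2e(q_3/f)\ne0$. By Lemma \ref{lem-avoid},
Proposition \ref{prop-obstruction} applies.
\end{proof}

\subsection{Adding variables}
It remains to move the two examples to larger values of $n$ and $\ell$.

\begin{lem}\label{lem-product}
Suppose that $W_\ell\ne D\cdot K_\ell$ for $f$ and $\alpha$ on $\C^n$. Let
$t$ be a new variable, and let $a$ be a positive integer with
$a\alpha\in\Z$. Then on $\C^{n+1}$, equality \eqref{question} fails at level
$\ell$ for $f$, and at level $\ell+1$ for $ft^a$.
\end{lem}

\begin{proof}
For $f$, all modules are simply tensored with $\C[t]$. For $ft^a$, let a
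prime denote the objects on $\C^{n+1}$. Then
$L'=\bigoplus_{j\in\Z}L\,t^{j+au}$. The operator $\del_t$ sends $t^{j+au}$ to
$(j+au)t^{j-1+au}$, so
\[
L'_!=\bigoplus_{j\geq0}L_!\,t^{j+au}\oplus\bigoplus_{j<0}uL_!\,t^{j+au} .
\]
By \eqref{def-K} it follows that
\[
K'_{\ell+1}=K_{\ell+1}\otimes\C[t]\ \oplus\ K_\ell\otimes t^{-1}\C[t^{-1}],
\]
and by \eqref{def-W} the same formula holds with $W$ in place of $K$. Since
$\C[t]$ is stable under $\del_t$, the coefficient of $t^{-1}$ in any element
of $D'\cdot K'_{\ell+1}$ lies in $D\cdot K_\ell$. But $W'_{\ell+1}$ contains
$W_\ell\,t^{-1}$.
\end{proof}

Putting everything together, we obtain

\begin{thm}\label{thm-main}
Fix $n\geq1$ and $\ell\geq0$, and consider $S=\O_X$ with $\dim X=n$.
\begin{enumerate}
\item The equality $W_\ell=D\cdot K_\ell$ holds for all $X$, $f$ and $\alpha$
if and only if $\ell=0$ or $\ell\geq n-1$.
\item For $\alpha=0$ it holds for all $X$ and $f$ if and only if $\ell\le1$
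or $\ell\geq n-1$. In all other cases it fails for a reduced homogeneous
polynomial on $\C^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $\ell=0$ was noted in section \ref{sec-weights}. The other positive
statements are contained in Corollary \ref{cor-positive}.

If $1\le\ell\le n-2$, take $\alpha=1/2$ and
\[
f=x^2z^2(y^2-xz)\,t_1^2\cdots t_{\ell-1}^2 .
\]
If $2\le\ell\le n-2$, take $\alpha=0$ and
\[
f=q_0q_1q_2\,t_1\cdots t_{\ell-2} .
\]
Each is a polynomial in $\ell+2\le n$ variables. By Propositions
\ref{prop-ex3} and \ref{prop-ex4} and Lemma \ref{lem-product}, the equality
fails for it on $\C^n$ at level $\ell$.
\end{proof}

\begin{rem}
The examples with $n=\ell+2$ show that the bound on the codimension in
Corollary \ref{cor-positive} is attained for every $\ell\geq1$. All of them
have a reducible zero set. We do not know whether \eqref{question} can fail
for $S=\O$ when $\var(f)$ is analytically irreducible at every point.
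\end{rem}

\section{A question on the Jacobian ideal}\label{sec-jacobian}

For a polynomial $f$, let $\jac(f)$ be the ideal generated by $f$ and its
partial derivatives. Following \cite{Wa}, put
\[
\mathfrak a_{f,s+1}=\{g\in\O:(s+1)gf^s\in D[s]f^{s+1}\}.
\]
Since $\del_if^{s+1}=(s+1)(\del_if)f^s$, this ideal contains $\jac(f)$.
Walther asked whether the two ideals are always equal (\cite{Wa}, Question
1.4). For reduced $f$, L\H{o}rincz and Yang \cite{LY} show that
$\mathfrak a_{f,s+1}$ is contained in the adjoint ideal and in the radical of
$\jac(f)$. Our example is a computation with weights, of the kind used by
J.~Brian\c con, M.~Granger, Ph.~Maisonobe and M.~Miniconi \cite{BGMM} to find
$b$-functions of semi-quasi-homogeneous singularities.

\begin{thm}
For $f=x^5+y^6+x^3y^3+x^2y^4$ we have $\mathfrak a_{f,s+1}\ne\jac(f)$.
\end{thm}

\begin{proof}
Both ideals commute with localization. We work in the local ring $\O$ of the
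origin and show that $x^3y^3\in\mathfrak a_{f,s+1}\setminus\jac(f)$.

Give $x$ and $y$ the weights $6$ and $5$, and let $I_k$ be the ideal of
elements of weight at least $k$. The initial terms of $f_x$ and $f_y$ are
$5x^4$ and $6y^5$. So the monomials $x^iy^j$ with $i\le3$ and $j\le4$ form a
basis of $\O/(f_x,f_y)$. Division by $f_x$ and $f_y$ shows that $I_k$ is the
sum of $I_{k-24}f_x+I_{k-25}f_y$ and the span of the basis monomials of
weight at least $k$. The basis monomials of weight at least $32$ are
\[
m_{32}=x^2y^4,\qquad m_{33}=x^3y^3,\qquad m_{38}=x^3y^4,
\]
indexed by their weights.

Let $\chi=6x\del_x+5y\del_y$ and
\[
h=\chi f-30f=2m_{32}+3m_{33} .
\]
Then $\jac(f)=(f_x,f_y,h)$. We have $xh\equiv2m_{38}$ modulo
$I_{39}\subseteq(f_x,f_y)$. It follows that $I_{34}\subseteq\jac(f)$, and
that $\jac(f)/(f_x,f_y)$ is spanned by $h$ and $m_{38}$. In particular
$m_{33}\notin\jac(f)$.

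Put $N=D[s]\cdot\jac(f)f^s$, and let $g=m_\rho$ with $\rho\in\{32,33\}$.
Then
\[
\chi(gf^s)=(30s+\rho)\,gf^s+s\,ghf^{s-1} .
\]
We reduce this identity modulo $N$. First, $\chi=6\del_xx+5\del_yy-11$, and
$xg$ and $yg$ lie in $I_{34}$. So $\chi(gf^s)\equiv-11gf^s$. Next,
$gh\in I_{64}$, so $gh=af_x+bf_y$ with $a\in I_{40}$ and $b\in I_{39}$. The
functions $a$, $b$, $a_x$ and $b_y$ all lie in $I_{34}$. Therefore
\[
s\,ghf^{s-1}=\del_x(af^s)+\del_y(bf^s)-(a_x+b_y)f^s\in N .
\]
We conclude that
\[
(30s+43)\,m_{32}f^s\in N,\qquad(30s+44)\,m_{33}f^s\in N .
\]

But also $(2m_{32}+3m_{33})f^s\in N$. Hence the class of $m_{33}f^s$ modulo
$N$ is killed by both $30s+43$ and $30s+44$, and so it is zero. Since
$(s+1)N\subseteq D[s]f^{s+1}$, we get $m_{33}\in\mathfrak a_{f,s+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A.~Beilinson.
How to glue perverse sheaves.
In \emph{$K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289,
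pages 42--51. Springer, 1987.

\bibitem{BB} A.~Beilinson and J.~Bernstein.
A proof of Jantzen conjectures.
\emph{Adv. Soviet Math.}, 16(1):1--50, 1993.

\bibitem{Bern} J.~Bernstein.
The analytic continuation of generalized functions with respect to a
parameter.
\emph{Funct. Anal. Appl.}, 6:273--285, 1972.

\bibitem{BGMM} J.~Brian\c con, M.~Granger, Ph.~Maisonobe, and M.~Miniconi.
Algorithme de calcul du polyn\^ome de Bernstein: cas non d\'eg\'en\'er\'e.
\emph{Ann. Inst. Fourier}, 39:553--610, 1989.

\bibitem{Gi} V.~Ginsburg.
Characteristic varieties and vanishing cycles.
\emph{Invent. Math.}, 84:327--402, 1986.

\bibitem{Ha} R.~Hartshorne.
\emph{Residues and duality}.
Lecture Notes in Math. 20. Springer, 1966.

\bibitem{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki.
\emph{$D$-modules, perverse sheaves, and representation theory}.
Progr. Math. 236. Birkh\"auser, 2008.

\bibitem{Ka} M.~Kashiwara.
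$B$-functions and holonomic systems.
\emph{Invent. Math.}, 38:33--53, 1976.

\bibitem{LP} A.~C. L\H{o}rincz and M.~Perlman.
Calculating Hodge and weight filtrations on localizations.
arXiv:2609.36180, 2026.

\bibitem{LY} A.~C. L\H{o}rincz and R.~Yang.
Filtrations on $D$-modules and multiplicities of roots of Bernstein--Sato
polynomials.
arXiv:2609.05215, 2026.

\bibitem{MS} Z.~Mebkhout and C.~Sabbah.
$\mathcal D$-modules et cycles \'evanescents.
In \emph{Le formalisme des six op\'erations de Grothendieck pour les
$\mathcal D_X$-modules coh\'erents}, Travaux en Cours 35. Hermann, 1989.

\bibitem{Mo} T.~Mochizuki.
\emph{Mixed twistor $\mathcal D$-modules}.
Lecture Notes in Math. 2125. Springer, 2015.

\bibitem{Sa} M.~Saito.
Mixed Hodge modules.
\emph{Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem{Wa} U.~Walther.
Survey on the $D$-module $f^s$.
In \emph{Commutative algebra and noncommutative algebraic geometry, Vol.~I},
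Math. Sci. Res. Inst. Publ. 67, pages 391--430. Cambridge Univ. Press, 2015.

\end{thebibliography}

\end{document}
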